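\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title[Positive mass theorem for fibered Euclidean end]{A short proof of the positive mass theorem for fibered Euclidean end}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dai and Sun that the positive mass theorem for manifolds asymptotic to $\R^k\times X$, $k\geq3$, together with its rigidity statement, follows from the nonexistence of positive scalar curvature on a compactification. The proof cuts off the metric and applies a Hardy inequality on the resulting closed manifold.
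\end{abstract}

\maketitle

\section{Introduction}

The Positive Mass Theorem of Schoen--Yau \cite{SY} and Witten \cite{W} says that nonnegative scalar curvature forces the ADM mass of an asymptotically Euclidean manifold to be nonnegative, and that only Euclidean space has mass zero. For recent work on non-spin manifolds of high dimension, see \cite{BHHSZ,BW}. Lohkamp \cite{L} turned the theorem into a question about closed manifolds: if the mass is negative, the end can be closed up by a torus so as to produce a metric of positive scalar curvature.

Ends with a compact fiber were studied with spinors by Dai \cite{D}, for fibers of special holonomy, and by Minerbe \cite{M}, for circles. Liu--Shi--Zhu \cite{LSZ} and Chen--Liu--Shi--Zhu \cite{CLSZ} treated flat fibers by compactification; see also Khuri--Wang \cite{KhW}. Dai and Sun \cite{DS} extended the compactification method to an arbitrary closed scalar flat fiber $X$. In this note we give a simpler proof of their theorem.

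Let $(M^n,g)$ have asymptotic end $\R^k\times X$ and mass $m(g)$, as defined in Section \ref{prelim}. Removing the end leaves a compact manifold $M_0$ with boundary $S^{k-1}\times X$. Let $M_1$ be $M_0$ with $B^k\times X$ attached, and form the connected sum along $X$,
$$N=M_1\#_X(T^k\times X).$$

\begin{theorem}\label{main}
Let $(M^n,g)$ be a manifold with asymptotic end $\R^k\times X$ and $Sc_g\geq0$. Suppose that $N$ carries no metric of positive scalar curvature. Then $m(g)\geq0$. If $m(g)=0$, then $(M,g)$ is isometric to $(\R^k\times X,g_{\R^k}+g_X)$.
\end{theorem}

This contains \cite[Theorem 1]{DS}, where the topological hypothesis is imposed on every closed $M_1$ in which $X$ embeds with trivial normal bundle. We use it only for the $M_1$ determined by $M$. We also use decay of only two derivatives of the metric, instead of three, and we do not need $Sc_g$ to be integrable.

The nonnegativity of the mass and the first half of the rigidity come from a single inequality. Put $\kappa=\omega_k\Vol(X)$, where $\omega_k$ is the area of the unit sphere of $\R^k$.

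\begin{theorem}\label{comp}
Under the hypotheses of Theorem \ref{main}, for each smooth compactly supported symmetric $2$-tensor $\eta$ there is a constant $C$ such that, for all sufficiently small $|t|$,
\begin{equation}\label{key}
\kappa\,m(g)\geq-t\int_M\langle\Ric_g,\eta\rangle\,dv_g-Ct^2 .
\end{equation}
\end{theorem}

The case $t=0$ is the compactification theorem \cite[Theorem 2]{DS} in contrapositive form. As in \cite{DS}, the obstructions of Gromov and Lawson give an application.

\begin{corollary}\label{cor}
Let $M$ be a spin manifold with asymptotic end $\R^k\times X$ and $Sc_g\geq0$. Suppose either that $\hat A(X)\neq0$, or that $X$ is enlargeable and the projection of the end to $X$ extends continuously over $M$. Then the conclusions of Theorem \ref{main} hold.
\end{corollary}

The proof in \cite{DS} expands the Green's function by means of weighted Sobolev spaces, solves a conformal Laplace equation on $M$, estimates the resulting change of mass, and then applies Lohkamp's deformation. For rigidity it constructs harmonic coordinates, expands the metric in them, and compares two notions of mass. We need none of these steps.

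Instead we cut off $g$ to the product metric at a large radius $\sigma$ and pass to $N$ at once. The cut-off creates an error in the scalar curvature whose integral tends to $-\kappa m(g)$. A Hardy inequality, uniform in $\sigma$, shows that only this integral matters for the sign of the conformal Laplacian of $N$. This gives Theorem \ref{comp}. When $m(g)=0$, the same cut-off metrics yield one nonconstant function with vanishing Hessian. Its gradient flow carries any point to infinity by isometries, so $M$ is isometric to its own model at infinity.

Several ingredients are borrowed. Closing the end with a torus is Lohkamp's idea, in the fibered form of \cite{LSZ,CLSZ,DS}. Cutting off the metric, and perturbing it to prove Ricci flatness, go back to Schoen and Yau \cite{SY,SY2}. Chu, Lee and Wan \cite{CLW} also compare the scalar curvature of the cut-off metric with the cut-off of the scalar curvature. The first eigenvalue criterion is that of Kazdan and Warner \cite{KW}. Lemma \ref{bochner} is a version of the Bochner formulas for the mass in \cite{B,M,CLSZ}, and its proof uses the Bianchi identity for a cut-off metric as Herzlich does in \cite{H}. What appears to be new is the direct estimate on $N$ and the resulting route to rigidity.

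Section \ref{prelim} contains the definitions and deduces Corollary \ref{cor} from Theorem \ref{main}. Section \ref{hardy} proves the Hardy inequality, Section \ref{compact} proves Theorem \ref{comp}, and Section \ref{rigidity} completes the proof of Theorem \ref{main}.

\section{Manifolds with asymptotic end $\R^k\times X$}\label{prelim}

All manifolds are smooth and connected. As in \cite{DS}, $k\geq3$ and $(X^{n-k},g_X)$ is closed with $Sc_{g_X}=0$. Let $\hat g=g_{\R^k}+g_X$, with connection $\hat\nabla$, and let $r=|x|$ at the point $(x,z)\in\R^k\times X$. We write $e=O_2(r^{-a})$ if
$$|e|+r|\hat\nabla e|+r^2|\hat\nabla^2e|=O(r^{-a}).$$

\begin{definition}
A complete manifold $(M^n,g)$ has \emph{asymptotic end} $\R^k\times X$ if it is the union, along their common boundary, of a compact manifold $M_0$ and $M_\infty\simeq\{|x|\geq R\}\times X$, where $R\geq1$, and if on $M_\infty$
$$g=\hat g+h,\qquad h=O_2(r^{-\tau}),\qquad \tau>\frac{k-2}{2}.$$
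\end{definition}

\begin{definition}
For a symmetric $2$-tensor $e$ on $M_\infty$, let $U(e)_a=\hat\nabla^be_{ab}-\hat\nabla_a\Tr_{\hat g}e$. The \emph{mass} is
$$m(g)=\limsup_{s\to\infty}\mu(s),\qquad \mu(s)=\frac1\kappa\int_{\{r=s\}}U(h)(\partial_r)\,dS_{\hat g}.$$
\end{definition}

When the limit exists, this is the mass of \cite{D,DS}.

Let $\rho=r$ on $M_\infty$ and $\rho=R$ on $M_0$. Fix a smooth nonincreasing function $\chi$ on $\R$ with $\chi=1$ on $(-\infty,5/4]$ and $\chi=0$ on $[7/4,\infty)$. For $\sigma>R$ set
\begin{gather*}
\chi_\sigma=\chi(\rho/\sigma),\qquad A_\sigma=\{\sigma\leq\rho\leq2\sigma\},\\
D_\sigma=M_0\cup\{(x,z)\in M_\infty:\ \max_i|x^i|\leq3\sigma\}.
\end{gather*}
Identifying opposite faces of the cube turns $D_\sigma$ into $M_0\cup\big((T^k\setminus B^k)\times X\big)$, which is $N$. The function $\rho$ descends continuously to $N$. Any metric on $M$ that equals $\hat g$ for $r\geq2\sigma$ descends smoothly to $N$.

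All constants, including those in $O(\cdot)$, are independent of $\sigma$. Since $\Vol(A_\sigma)=O(\sigma^k)$, a function of size $O(\sigma^{-2\tau-2})$ on $A_\sigma$ has integral $O(\epsilon_\sigma)$, where
$$\epsilon_\sigma=\sigma^{k-2-2\tau}\longrightarrow0\quad\text{as }\sigma\to\infty .$$

Corollary \ref{cor} follows from Theorem \ref{main} and the next proposition, which is not used elsewhere.

\begin{proposition}
Under the hypotheses of Corollary \ref{cor}, $N$ carries no metric of positive scalar curvature.
\end{proposition}

\begin{proof}
Since $k\geq3$, we have $H^1(S^{k-1}\times X;\mathbb Z_2)=H^1(X;\mathbb Z_2)$. Hence the spin structure of $\partial M_0$ is a product and extends over $(T^k\setminus B^k)\times X$, so $N$ is spin. Collapsing $M_0$ gives a map $q:N\to T^k$ with regular fiber $X$. In the second case the projection extends to $\pi:N\to X$, and $(q,\pi):N\to T^k\times X$ has degree $\pm1$.

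By Gromov and Lawson \cite[\S\S5--6]{GL}, a closed spin manifold has no metric of positive scalar curvature if it maps to an enlargeable manifold with nonzero degree, or with a regular fiber of nonzero $\hat A$-genus. Moreover $T^k$ is enlargeable, and so is $T^k\times X$ when $X$ is.
\end{proof}

\begin{remark}
The extension condition is not listed in the corollary of \cite{DS}, but it cannot simply be omitted. Some Reissner--Nordstr\"om metrics on the spin manifold $\R^2\times S^2$ are scalar flat, are asymptotic to $\R^3\times S^1$, and have negative mass \cite{M,CLSZ}.
\end{remark}

\section{The Hardy inequality}\label{hardy}

\begin{lemma}\label{hardylemma}
There is a constant $C$ with the following properties.
\begin{enumerate}
\item[(a)] Every compactly supported Lipschitz function $w$ on $M$ satisfies
$$\int_M\rho^{-2}w^2\,dv_g\leq C\int_M|dw|^2\,dv_g .$$
\item[(b)] For every $\sigma>R$ and $u\in C^1(D_\sigma)$ there is $c\in\R$ such that
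$$\int_{D_\sigma}\rho^{-2}(u-c)^2\,dv_g\leq C\int_{D_\sigma}|du|^2\,dv_g .$$
\end{enumerate}
\end{lemma}

\begin{proof}
On $M_\infty$ we may use $\hat g$, which is uniformly equivalent to $g$.

(a) Along each radial ray,
$$(k-2)\int_R^\infty w^2r^{k-3}\,dr=-R^{k-2}w(R)^2-2\int_R^\infty w\,\partial_rw\,r^{k-2}\,dr .$$
Drop the boundary term, apply Cauchy--Schwarz, and integrate over $S^{k-1}\times X$. This bounds $\int_{M_\infty}\rho^{-2}w^2$. The Poincar\'e inequality on the compact connected set $\{\rho\leq2R\}$ then bounds the rest:
$$\int_{M_0}w^2\leq C\int_{\{\rho\leq2R\}}|dw|^2+C\int_{\{R\leq\rho\leq2R\}\cap M_\infty}w^2\leq C\int_M|dw|^2 .$$

(b) The set $\Omega_\sigma=D_\sigma\cap\{\rho\geq\sigma\}$ is the image, under $(x,z)\mapsto(\sigma x,z)$, of a fixed compact connected Lipschitz domain in $\R^k\times X$. Let $c$ be the $\hat g$-mean of $u$ on $\Omega_\sigma$, and let $v=u-c$. The Poincar\'e inequality of the fixed domain gives
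\begin{equation}\label{poincare}
\sigma^{-2}\int_{\Omega_\sigma}v^2\leq C\int_{\Omega_\sigma}\big(|d_xu|^2+\sigma^{-2}|d_zu|^2\big)\leq C\int_{\Omega_\sigma}|du|^2 .
\end{equation}
We have $\chi_\sigma=1$ off $\Omega_\sigma$ and $|d\chi_\sigma|\leq C/\sigma$. Applying (a) to $\chi_\sigma v$,
$$\int_{D_\sigma}\rho^{-2}v^2\leq\int_M\rho^{-2}(\chi_\sigma v)^2+\sigma^{-2}\int_{\Omega_\sigma}v^2\leq C\int_{D_\sigma}|du|^2+C\sigma^{-2}\int_{\Omega_\sigma}v^2 ,$$
and \eqref{poincare} finishes the proof.
\end{proof}

\section{The compactification}\label{compact}

There are two steps. The first computes the scalar curvature created by a cut-off. The second shows that on $N$ such an error cannot have a substantially positive integral.

\subsection*{Step 1. Cutting off the metric}
For large $\sigma$, define a metric $g_\sigma$ and a function $f_\sigma$ on $M$ by
$$g_\sigma^{-1}=\chi_\sigma\,g^{-1}+(1-\chi_\sigma)\,\hat g^{-1},\qquad f_\sigma=Sc_{g_\sigma}-\chi_\sigma Sc_g .$$
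Thus $g_\sigma=g$ for $\rho\leq\sigma$, and $g_\sigma=\hat g$ for $\rho\geq2\sigma$. We interpolate the inverse metrics because this makes the Ricci curvature of $X$ drop out of $f_\sigma$.

\begin{lemma}\label{cutoff}
The function $f_\sigma$ is supported in $A_\sigma$, and
$$f_\sigma=O(\sigma^{-\tau-2}),\qquad \liminf_{\sigma\to\infty}\int_Mf_\sigma\,dv_{g_\sigma}\geq-\kappa\,m(g).$$
\end{lemma}

\begin{proof}
The statement about the support follows from $Sc_{\hat g}=0$. Let $\gamma=\hat g+e$ be any metric on the end with $e=O_2(r^{-\tau})$. Its connection differs from $\hat\nabla$ by
$$\Gamma^c_{ab}=\tfrac12\gamma^{cd}(\hat\nabla_ae_{bd}+\hat\nabla_be_{ad}-\hat\nabla_de_{ab}),$$
and
$$(\Ric_\gamma)_{ab}=(\Ric_{\hat g})_{ab}+\hat\nabla_c\Gamma^c_{ab}-\hat\nabla_a\Gamma^c_{cb}+O(|\Gamma|^2).$$
Therefore
\begin{align}
\Ric_\gamma&=\Ric_{\hat g}+O(r^{-\tau-2}),\label{ric}\\
Sc_\gamma&=\gamma^{ab}(\Ric_{\hat g})_{ab}+\Div_{\hat g}U(e)+O(r^{-2\tau-2}).\label{scal}
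\end{align}

Apply \eqref{scal} to $g=\hat g+h$ and to $g_\sigma=\hat g+\chi_\sigma h+O_2(r^{-2\tau})$. The first term on the right of \eqref{scal} is linear in $\gamma^{-1}$ and vanishes for $\gamma=\hat g$, so it cancels exactly in $f_\sigma$. Hence on $A_\sigma$,
\begin{align*}
f_\sigma&=\Div_{\hat g}U(\chi_\sigma h)-\chi_\sigma\Div_{\hat g}U(h)+O(\sigma^{-2\tau-2})\\
&=\Div_{\hat g}\big(U(\chi_\sigma h)-\chi_\sigma U(h)\big)+\langle d\chi_\sigma,U(h)\rangle_{\hat g}+O(\sigma^{-2\tau-2}).
\end{align*}
In particular $f_\sigma=O(\sigma^{-\tau-2})$. The form $U(\chi_\sigma h)-\chi_\sigma U(h)$ vanishes near $\partial A_\sigma$, and $dv_{g_\sigma}=(1+O(\sigma^{-\tau}))\,dv_{\hat g}$ on $A_\sigma$. So
$$\int_Mf_\sigma\,dv_{g_\sigma}=\kappa\int_1^2\chi'(s)\,\mu(\sigma s)\,ds+O(\epsilon_\sigma)\geq-\kappa\sup_{s\geq\sigma}\mu(s)+O(\epsilon_\sigma),$$
because $\chi'\leq0$ and $\int_1^2\chi'=-1$.
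\end{proof}

\subsection*{Step 2. The conformal Laplacian of $N$}
In the next lemma, all norms and integrals refer to $\gamma$.

\begin{lemma}\label{eigen}
Let $(N^n,\gamma)$, $n\geq3$, be closed, and suppose that $N$ carries no metric of positive scalar curvature. Let $\rho>0$ be continuous and let $P>0$. Assume that for each $u\in C^\infty(N)$ there is $c\in\R$ with
\begin{equation}\label{P}
\int_N\rho^{-2}(u-c)^2\leq P\int_N|du|^2 .
\end{equation}
Then every continuous function $f\leq Sc_\gamma$ with $P\rho^2|f|\leq1$ satisfies
$$\int_Nf\leq P\int_N\rho^2f^2 .$$
\end{lemma}

\begin{proof}
Let $a=4(n-1)/(n-2)$, and let $u>0$ be a first eigenfunction of $-a\Delta+Sc_\gamma$, with eigenvalue $\lambda$. The metric $u^{4/(n-2)}\gamma$ has scalar curvature $\lambda u^{-4/(n-2)}$, so $\lambda\leq0$.

Write $u=c+v$ with $c$ as in \eqref{P}, and put $E=\int|du|^2$ and $F=P\int\rho^2f^2$. By \eqref{P},
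$$\Big|\int fv^2\Big|\leq E,\qquad 2\Big|c\int fv\Big|\leq2|c|\sqrt{FE}\leq c^2F+E .$$
Consequently
$$0\geq\lambda\int u^2\geq aE+\int f\,(c+v)^2\geq(a-2)E+c^2\Big(\int f-F\Big).$$
Since $a>2$, the inequality $\int f>F$ would force $E=0$ and $c=0$. Then \eqref{P} would give $u=0$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Take $|t|$ small, and take $\sigma$ so large that $\eta$ is supported in $\{\rho<\sigma\}$. The metric $\gamma=g_\sigma+t\eta$ descends from $D_\sigma$ to $N$, and $\frac12g\leq\gamma\leq2g$ on $D_\sigma$. By Lemma \ref{hardylemma}(b), it satisfies \eqref{P} with $P$ independent of $\sigma$ and $t$. Set
$$f=Sc_\gamma-\chi_\sigma Sc_g=f_\sigma+(Sc_{g+t\eta}-Sc_g).$$
Since $Sc_g\geq0$, we have $f\leq Sc_\gamma$. The two summands on the right have disjoint supports. The second lives on the support of $\eta$, where it equals
$$t\big(\Div\Div\eta-\Delta\Tr\eta-\langle\Ric_g,\eta\rangle\big)+O(t^2).$$
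Together with Lemma \ref{cutoff}, this gives
$$\rho^2|f|\leq C(\sigma^{-\tau}+|t|),\qquad\int_N\rho^2f^2\,dv_\gamma\leq C(\epsilon_\sigma+t^2),$$
and
$$\int_Nf\,dv_\gamma=\int_Mf_\sigma\,dv_{g_\sigma}-t\int_M\langle\Ric_g,\eta\rangle\,dv_g+O(t^2).$$
So Lemma \ref{eigen} applies for $|t|$ small and $\sigma$ large, and it yields
$$\int_Mf_\sigma\,dv_{g_\sigma}-t\int_M\langle\Ric_g,\eta\rangle\,dv_g\leq C(\epsilon_\sigma+t^2).$$
Letting $\sigma\to\infty$ and using Lemma \ref{cutoff}, we obtain \eqref{key}.
\end{proof}

\section{Rigidity}\label{rigidity}

Taking $t=0$ in \eqref{key} gives $m(g)\geq0$. If $m(g)=0$, then \eqref{key}, for small $t$ of both signs, gives $\int_M\langle\Ric_g,\eta\rangle\,dv_g=0$ for every $\eta$. Hence $\Ric_g=0$. To identify $M$ we use the mass once more.

\begin{lemma}\label{bochner}
Suppose that $\Ric_g=0$. Let $y\in C^\infty(M)$ equal the coordinate $x^1$ outside a compact set. Then $\nabla^2y\in L^2$, and
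$$\int_M|\nabla^2y|^2\,dv_g\leq\int_M(\Delta y)^2\,dv_g+\frac\kappa2\,m(g).$$
\end{lemma}

\begin{proof}
By \eqref{ric}, $\Ric_{\hat g}=O(r^{-\tau-2})$. This tensor does not depend on $x$, so it vanishes. Hence $\Ric_{g_\sigma}$ is supported in $A_\sigma$, it is $O(\sigma^{-\tau-2})$ by \eqref{ric}, and $Sc_{g_\sigma}=f_\sigma$.

With respect to either $g$ or $g_\sigma$, we have
$$|dy|^2=1+O(r^{-\tau}),\qquad\nabla^2y=O(r^{-\tau-1}).$$
Let $I(\gamma)=\int_M\big(|\nabla^2y|^2-(\Delta y)^2\big)\,dv_\gamma$, computed in the metric $\gamma$. Since $r^{-2\tau-2}$ is integrable on the end, $\nabla^2y\in L^2$ and $I(g_\sigma)\to I(g)$.

Now take $\sigma$ large and compute in the metric $g_\sigma$, for which $\nabla^2y$ has compact support. Integrating Bochner's formula
$$\Div\big(\nabla_{\nabla y}\nabla y-(\Delta y)\nabla y\big)=|\nabla^2y|^2-(\Delta y)^2+\Ric(\nabla y,\nabla y)$$
gives $I(g_\sigma)=-\int_M\Ric(\nabla y,\nabla y)$. The Einstein tensor $G=\Ric-\frac12f_\sigma g_\sigma$ is divergence free and supported in $A_\sigma$. Integrating the divergence of $y\,G(\nabla y,\cdot)$, we get
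$$\int_MG(\nabla y,\nabla y)=-\int_My\,\langle G,\nabla^2y\rangle=O(\sigma^k\cdot\sigma\cdot\sigma^{-\tau-2}\cdot\sigma^{-\tau-1})=O(\epsilon_\sigma).$$
Therefore
$$I(g_\sigma)=-\frac12\int_Mf_\sigma|dy|^2+O(\epsilon_\sigma)=-\frac12\int_Mf_\sigma+O(\epsilon_\sigma),$$
and Lemma \ref{cutoff} gives $I(g)\leq\frac\kappa2m(g)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Assume $m(g)=0$, so that $\Ric_g=0$. We first construct a nonconstant function with vanishing Hessian.

The space $\Delta C_c^\infty(M)$ is dense in $L^2(M)$, by the standard argument for the $L^2$ Liouville theorem. Indeed, a function $w\in L^2$ orthogonal to it is smooth and harmonic by Weyl's lemma. Integration by parts gives
$$\int_M\chi_\sigma^2|dw|^2\leq4\int_Mw^2|d\chi_\sigma|^2=O(\sigma^{-2}).$$
So $w$ is constant, and $w=0$ because $M$ has infinite volume.

Fix $y_0\in C^\infty(M)$ equal to $x^1$ outside a compact set. Since $\Delta y_0\in L^2$, there are functions $y_j\in y_0+C_c^\infty(M)$ with $\Delta y_j\to0$ in $L^2$. By Lemma \ref{bochner}, $\nabla^2y_j\to0$ in $L^2$. Apply Lemma \ref{hardylemma}(a) to $|dy_j-dy_l|$, whose gradient has norm at most $|\nabla^2(y_j-y_l)|$ almost everywhere:
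$$\int_M\rho^{-2}|dy_j-dy_l|^2\leq C\int_M|\nabla^2(y_j-y_l)|^2\longrightarrow0\qquad(j,l\to\infty).$$
Subtract constants so that each $y_j$ has mean zero on $\{\rho\leq2R\}$. By the Poincar\'e inequality on the sets $\{\rho\leq s\}$, the $y_j$ then converge in $W^{2,2}_{\rm loc}$ to a function $y$ with
$$\nabla^2y=0,\qquad\int_M\rho^{-2}|dy-dy_0|^2<\infty .$$
Being harmonic, $y$ is smooth. It is not constant, because $\int_M\rho^{-2}|dy_0|^2=\infty$.

Thus $\nabla y$ is a nonzero parallel vector field. Its flow $\Phi_t$ is complete, consists of isometries, and satisfies $y\circ\Phi_t=y+t|dy|^2$. Fix $p\in M$. The points $p_j=\Phi_j(p)$ leave every compact set. So for large $j$ we have $p_j=(x_j,z_j)\in M_\infty$ with $|x_j|\to\infty$, and along a subsequence $z_j\to z$. Since $g-\hat g\to0$ at infinity, translating by $-x_j$ shows that
$$(M,g,p_j)\longrightarrow\big(\R^k\times X,\hat g,(0,z)\big)$$
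in the pointed Gromov--Hausdorff sense. But every $(M,g,p_j)$ is isometric to $(M,g,p)$. Pointed limits are unique up to isometry among proper metric spaces \cite[\S8.1]{BBI}, and a distance preserving bijection of Riemannian manifolds is a smooth isometry \cite{MS}. Hence $(M,g)$ is isometric to $(\R^k\times X,g_{\R^k}+g_X)$.
\end{proof}

\end{document}
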